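\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bbF}{\mathbb{F}}

\title[Graphical Frobenius representations of Higman groups]
{An elementary approach to graphical Frobenius representations of Higman groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphical Frobenius representation (GFR) of a group $G$ is a simple graph whose full
automorphism group is isomorphic to $G$ and is a Frobenius group on the vertices.
Korchm\'aros and Nagy constructed GFRs for infinitely many Higman groups $A(f,q_0)$, by an
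argument that depends on the classification of finite simple groups. We give a short,
self-contained proof of their theorem, based on the triangles of the graph. The proof
needs a weaker hypothesis, and it shows that $A(f,q_0)$ has a GFR whenever
$\gcd(2^f-1,q_0^2-1)=1$.
\end{abstract}

\maketitle

\section{Introduction}

A Cayley graph is called a graphical regular representation (GRR) if it has no
automorphisms besides the translations. Doyle, Tucker and Watkins \cite{DTW} studied the
corresponding notion for Frobenius groups, the transitive non-regular permutation groups
in which no non-identity element fixes two points. A \emph{graphical Frobenius
representation} (GFR) of $G$ is a graph whose full automorphism group is isomorphic to $G$
and acts on the vertices as a Frobenius group. Spiga \cite{Spiga} showed that a Frobenius
group with non-abelian kernel has a GFR if it is large enough in comparison with its
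complement.

Korchm\'aros and Nagy \cite{KN} found an explicit infinite family outside the range of
Spiga's bound. Their groups are the groups $A(f,q_0)$ arising from Higman's Suzuki
$2$-groups \cite{Hig}, and their graphs $\Gamma_u$ depend on an element $u$ of a finite
field. To determine $\Aut(\Gamma_u)$, they use the automorphism groups of generalized
Petersen graphs \cite{FGW}, the Guralnick--Saxl description of primitive groups of
$2$-power degree (which rests on the classification of finite simple groups), and Huppert's
theorem on solvable $2$-transitive groups.

The proof in this paper uses none of these results. Every triangle of $\Gamma_u$ has a
distinguished vertex, which we call its middle, and an eigenvector computation shows that
automorphisms respect middles. It follows that only the identity fixes both ends of an
edge. Hence $A(f,q_0)$ has index at most $2$ in $\Aut(\Gamma_u)$, and index $2$ is
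impossible because $f$ is odd. The argument does not require the primitive element used in
\cite{KN}, so it applies to all $f$ and $q_0$ with $\gcd(2^f-1,q_0^2-1)=1$.

The construction is that of \cite{KN}. So are the elementary computations in Sections
\ref{sec:kernel} and \ref{sec:conditions} and the description of a vertex neighborhood in
Lemma \ref{lm:triangles}, which we prove again in the form we need. The use of the
eigenvalue $1$ to make a perfect matching of a cubic graph invariant is due to Guo and
Mohar \cite{GM}. They also determined when this eigenvalue is simple for a generalized
Petersen graph, using results on vanishing sums of roots of unity. Lemma \ref{lm:roots} is
a special case of their analysis, and we prove it by a single Galois conjugation. Spreading
fixed vertices along a connected Cayley graph, as in Section \ref{sec:rigidity}, is a
familiar technique in the study of GRRs.

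Beyond the basics of finite groups and finite fields, we use only the characters of a cyclic
group and the Galois group of a cyclotomic field. References to statements in \cite{KN}
follow the numbering of the arXiv version.

\section{The group $A(f,q_0)$}

Let $q=2^f$ and $q_0=2^{f_0}$ with $1\le f_0<f$. Throughout the paper we assume that
\begin{equation}\label{eq:gcd}
\gcd(q-1,q_0^2-1)=1.
\end{equation}
Then $a\mapsto a^{q_0-1}$ and $a\mapsto a^{q_0+1}$ are permutations of $\bbF_q^*$. In
particular, $a^{q_0}\ne a$ for $a\in\bbF_q\setminus\bbF_2$. Since $3$ divides $q_0^2-1$, it
does not divide $q-1$, so $f$ is odd and $f\ge3$. Thus $q\equiv\pm2\pmod 5$, and $q-1$ is
coprime to $10$.

For $a,c\in\bbF_q$ and $\lambda\in\bbF_q^*$, put
\[
\varPhi_{a,c}=\begin{bmatrix}1&0&0\\ a&1&0\\ c&a^{q_0}&1\end{bmatrix},\qquad
\varPsi_\lambda=\begin{bmatrix}1&0&0\\ 0&\lambda&0\\ 0&0&\lambda^{q_0+1}\end{bmatrix}.
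\]
These matrices satisfy
\begin{equation}\label{eq:mult}
\varPhi_{a,c}\varPhi_{b,d}=\varPhi_{a+b,\,c+d+a^{q_0}b},\qquad
\varPsi_\lambda\varPhi_{a,c}\varPsi_\lambda^{-1}=\varPhi_{\lambda a,\,\lambda^{q_0+1}c}.
\end{equation}
The $\varPhi_{a,c}$ form a non-abelian group $K$ of order $q^2$, with identity
$\varepsilon=\varPhi_{0,0}$. The $\varPsi_\lambda$ form a cyclic group $H$ of order $q-1$
normalizing $K$. The group $A(f,q_0)$ is $G=HK$. We regard $G$ as a permutation group on
$K$, with $K$ acting by right multiplication and $H$ by conjugation. By \eqref{eq:mult}, a
non-identity element of $H$ fixes only $\varepsilon$, so $G$ is a Frobenius group with
kernel $K$ and complement $H$.

The map $\varPhi_{a,c}\mapsto a$ is a homomorphism from $K$ onto $(\bbF_q,+)$, with kernel
$Z=\{\varPhi_{0,c}\mid c\in\bbF_q\}$. Since
\begin{equation}\label{eq:square}
\varPhi_{a,c}^2=\varPhi_{0,a^{q_0+1}},
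\end{equation}
$Z$ is the set of squares in $K$, and hence is a characteristic subgroup.

\section{The Cayley graphs $\Gamma_u$}

Fix $u\in\bbF_q$. For $a\in\bbF_q^*$, write
\[
x_a=\varPhi_{a,\,ua^{q_0+1}},\qquad y_a=x_a^{-1}=\varPhi_{a,\,(u+1)a^{q_0+1}}.
\]
The sets $\Omega_u=\{x_a\mid a\in\bbF_q^*\}$ and $\Omega_{u+1}=\{y_a\mid a\in\bbF_q^*\}$ are
disjoint regular orbits of $H$. Let $S=\Omega_u\cup\Omega_{u+1}$ and
$\Gamma_u=\mathrm{Cay}(K,S)$, so that $g,h\in K$ are adjacent when $hg^{-1}\in S$. Then
$G\le\Aut(\Gamma_u)$. Every edge has the form $\{g,x_ag\}$, and is therefore mapped to
$\{\varepsilon,x_1\}$ by an element of $G$.

We consider three conditions on $u$.
\begin{enumerate}
\item[(U0)] No proper subfield of $\bbF_q$ contains $u$.
\item[(U1)] There is a primitive element $\eta$ of $\bbF_q$ with
$u=(1+\eta^{q_0})/(\eta+\eta^{q_0})$.
\item[(U2)] $P_u(X)=X^{q_0+1}+uX^{q_0}+(u+1)X+1$ does not vanish at any element of $\bbF_q$.
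\end{enumerate}
As in \cite{KN}, let $\mathscr{U}_{q,q_0}$ be the set of all $u$ satisfying (U1) and (U2). We
shall see in Section \ref{sec:kernel} that (U1) implies (U0). Thus the following theorem
contains the main result \cite[Theorem 3.1]{KN}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:gcd}.
\begin{enumerate}[(i)]
\item The graph $\Gamma_u$ is connected for every $u\in\bbF_q$.
\item If $u$ satisfies \textup{(U0)} and \textup{(U2)}, in particular if
$u\in\mathscr{U}_{q,q_0}$, then $\Aut(\Gamma_u)=G$.
\end{enumerate}
\end{theorem}

The hypotheses of (ii) can always be met. The second part of the next theorem recovers
\cite[Theorem 3.2]{KN}, which asserts that $\mathscr{U}_{q,q_0}\neq\emptyset$ for infinitely
many $q$.

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:gcd}.
\begin{enumerate}[(i)]
\item Some $u\in\bbF_q$ satisfies \textup{(U0)} and \textup{(U2)}. Consequently, $A(f,q_0)$
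has a GFR.
\item If $f$ is prime, then $\mathscr{U}_{q,q_0}\ne\emptyset$.
\end{enumerate}
\end{theorem}

\section{Two properties of the kernel $K$}\label{sec:kernel}

\begin{lemma}\label{lm:generate}
If $B\subseteq\bbF_q^*$ spans $\bbF_q$ over $\bbF_2$, then the elements $x_b$, $b\in B$,
generate $K$.
\end{lemma}
\begin{proof}
The subgroup they generate maps onto $K/Z$, so for each $a$ it contains some
$\varPhi_{a,c}$. By \eqref{eq:square}, it also contains $Z$.
\end{proof}

Taking $B=\bbF_q^*$ proves Theorem \ref{thm:main}(i).

For $u\notin\bbF_2$, define $\theta,\eta\in\bbF_q\setminus\bbF_2$ by
\[
\theta^{q_0-1}=\frac{u}{u+1},\qquad \eta=\theta+1.
\]
The map $u\mapsto\eta$ is a permutation of $\bbF_q\setminus\bbF_2$. Its inverse is given by
\[
u=\frac{\theta^{q_0}}{\theta+\theta^{q_0}}=\frac{1+\eta^{q_0}}{\eta+\eta^{q_0}},
\]
so this $\eta$ is the one occurring in (U1). As $\theta$ is a power of $u/(u+1)$, we have
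$\bbF_2(u)=\bbF_2(\eta)$. Hence (U0) says that $\bbF_2(\eta)=\bbF_q$, and (U1) implies (U0).

\begin{lemma}\label{lm:product}
Let $u\in\bbF_q$ and $a,b\in\bbF_q^*$.
\begin{enumerate}[(i)]
\item For $u\notin\bbF_2$, we have $x_ax_b\in\Omega_u$ if and only if $a=\theta b$. Thus
\begin{equation}\label{eq:relation}
x_{\theta b}\,x_b=x_{\eta b}.
\end{equation}
\item We have $x_ax_b\in\Omega_{u+1}$ if and only if $P_u(a/b)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:mult},
\[
x_ax_b=\varPhi_{a+b,\;u(a+b)^{q_0+1}+D},\qquad\text{where } D=(u+1)a^{q_0}b+uab^{q_0}.
\]
If $a=b$, the product is not in $S$; this agrees with both statements, since $\theta\ne1$
and $P_u(1)=1$. Let $a\ne b$. The product lies in $\Omega_u$ exactly when $D=0$. For
$u\notin\bbF_2$ this means $(a/b)^{q_0-1}=u/(u+1)$, that is, $a/b=\theta$. The product lies
in $\Omega_{u+1}$ exactly when $D+(a+b)^{q_0+1}=0$, and the left-hand side equals
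$b^{q_0+1}P_u(a/b)$.
\end{proof}

\section{On the choice of $u$}\label{sec:conditions}

This section proves Theorem \ref{thm:exist} and is not used in the proof of Theorem
\ref{thm:main}. The counts are those of \cite[Lemmas 5.1 and 5.2]{KN}, in a shortened form.

\begin{lemma}\label{lm:count}
Condition \textup{(U2)} fails for at most $(q-2)/3$ elements $u\in\bbF_q$.
\end{lemma}
\begin{proof}
Let $t\in\bbF_q$ be a root of $P_u$. Then $t\ne0,1$, and $x_tx_1x_{t+1}=\varepsilon$ by
Lemma \ref{lm:product}(ii). Permuting the three factors cyclically, we see from the same
lemma that $1/(t+1)$ and $(t+1)/t$ are also roots. These three roots are distinct, because
$f$ is odd and so $t^2+t+1\ne0$. On the other hand,
$P_u(t)=u(t^{q_0}+t)+t^{q_0+1}+t+1$ shows that each of the $q-2$ elements
$t\in\bbF_q\setminus\bbF_2$ is a root of $P_u$ for just one $u$.
\end{proof}

The proper subfields of $\bbF_q$ have distinct orders $2^d$ with $d\le f-2$, so their union
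has fewer than $q/2$ elements. With Lemma \ref{lm:count}, this gives the element $u$ in
Theorem \ref{thm:exist}(i).

Now let $f$ be prime. If a prime $r$ divides $q-1$, then $2$ has order $f$ modulo $r$. Hence
$2f\mid r-1$, and $r>2f$. There are fewer than $f$ such primes, so the subgroups of prime
index in $\bbF_q^*$ cover fewer than $(q-1)/2$ elements. Therefore more than $(q-1)/2$
elements $\eta$ are primitive, and as many elements $u$ satisfy (U1). Lemma \ref{lm:count}
now gives Theorem \ref{thm:exist}(ii).

\section{Triangles}

From now on, $u$ satisfies (U0) and (U2); in particular, $u\notin\bbF_2$. Direct the edges of
$\Gamma_u$ by $g\to x_ag$. Since $\Omega_u\cap\Omega_u^{-1}=\emptyset$, each edge receives
exactly one direction, and $G$ preserves these directions. If the edges of a triangle are
directed as $g\to m$, $m\to h$ and $g\to h$, we call $m$ the \emph{middle} of the triangle.
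Let $\Lambda$ be the subgraph induced on the neighborhood $S$ of $\varepsilon$. The edges of
$\Lambda$ between $\Omega_u$ and $\Omega_{u+1}$ are called \emph{spokes}. Put
$\beta=\theta/\eta$, and note that $\beta\neq1$.

\begin{lemma}\label{lm:triangles}
The following hold.
\begin{enumerate}[(i)]
\item The triangles of $\Gamma_u$ are the sets $\{g,x_bg,x_{\eta b}g\}$ with $g\in K$ and
$b\in\bbF_q^*$. The middle of this triangle is $x_bg$.
\item In $\Lambda$, the neighbors of $x_a$ are $x_{\eta a}$, $x_{a/\eta}$, $y_{a/\theta}$,
and the neighbors of $y_a$ are $y_{\beta a}$, $y_{a/\beta}$, $x_{\theta a}$.
\item A triangle $\{\varepsilon,z,z'\}$ has middle $\varepsilon$ if and only if $\{z,z'\}$
is a spoke.
\end{enumerate}
\end{lemma}
\begin{proof}
However a triangle is directed, it contains a directed path $g\to x_bg\to x_ax_bg$. The ends
of such a path are adjacent if and only if $x_ax_b\in S$. By Lemma \ref{lm:product} and
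(U2), this happens if and only if $a=\theta b$, and then $x_ax_b=x_{\eta b}$. This proves
(i).

Let $\varepsilon$ be, in turn, the vertex $g$, $x_bg$ and $x_{\eta b}g$ of the triangle in
(i). By \eqref{eq:relation}, the other two vertices are, respectively,
\[
\{x_b,x_{\eta b}\},\qquad \{y_b,x_{\theta b}\},\qquad \{y_{\eta b},y_{\theta b}\}.
\]
These are thus all the edges of $\Lambda$, and (ii) and (iii) follow.
\end{proof}

We want to recognize the spokes without referring to the directions. This comes down to an
equation in roots of unity.

\begin{lemma}\label{lm:roots}
Let $n$ be a positive integer coprime to $10$, and let $\zeta,\xi$ be complex $n$-th roots
of unity with $(\zeta+\zeta^{-1}-1)(\xi+\xi^{-1}-1)=1$. Then $\zeta=\xi=1$.
\end{lemma}
\begin{proof}
Put $s=\zeta+\zeta^{-1}$ and $t=\xi+\xi^{-1}$. The hypothesis says that $s+t$ and $st$ have
a common value $p$, so $s$ and $t$ are the roots of $X^2-pX+p$. As $n$ is odd, the $n$-th
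cyclotomic field has an automorphism which squares all $n$-th roots of unity. It sends $s$
to $s^2-2$ and $t$ to $t^2-2$. Applying it to $(s-1)(t-1)=1$, we get
\[
1=(s^2-3)(t^2-3)=p^2-3(p^2-2p)+9,
\]
that is, $(p-4)(p+1)=0$. If $p=-1$, then
$0=s^2+s-1=\zeta^{2}+\zeta+1+\zeta^{-1}+\zeta^{-2}$, so $\zeta$ has order $5$, which is
excluded. Hence $p=4$ and $s=t=2$.
\end{proof}

\begin{proposition}\label{pr:middle}
Every automorphism of $\Gamma_u$ maps the middle of a triangle to the middle of the image
triangle.
\end{proposition}
\begin{proof}
Let $V$ be the $1$-eigenspace of $\Lambda$. It consists of the functions
$F\colon S\to\mathbb{C}$ whose value at each vertex is the sum of the values at its three
neighbors in $\Lambda$. We claim that \emph{an edge of $\Lambda$ is a spoke if and only if
some $F\in V$ takes different values at its two ends}.

The function equal to $1$ on $\Omega_u$ and to $-1$ on $\Omega_{u+1}$ lies in $V$ and
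separates the ends of every spoke. Conversely, let $F\in V$, and put $v(a)=F(x_{\theta a})$
and $w(a)=F(y_a)$. By Lemma \ref{lm:triangles}(ii),
\[
v(a)=v(\eta a)+v(a/\eta)+w(a),\qquad w(a)=w(\beta a)+w(a/\beta)+v(a).
\]
Expand $v=\sum_\chi v_\chi\chi$ and $w=\sum_\chi w_\chi\chi$ in the complex characters of
$\bbF_q^*$. Comparing coefficients gives
\[
\bigl(\chi(\eta)+\chi(\eta)^{-1}-1\bigr)v_\chi=-w_\chi,\qquad
\bigl(\chi(\beta)+\chi(\beta)^{-1}-1\bigr)w_\chi=-v_\chi.
\]
If $(v_\chi,w_\chi)\ne(0,0)$, then the two factors in parentheses have product $1$, and
Lemma \ref{lm:roots} with $n=q-1$ yields $\chi(\eta)=\chi(\beta)=1$. Hence
$v(\eta a)=v(a)$ and $w(\beta a)=w(a)$ for all $a$. So $F$ is constant on each edge that is
not a spoke, and the claim holds.

By the claim, every automorphism of $\Lambda$ permutes the spokes. By Lemma
\ref{lm:triangles}(iii), an automorphism of $\Gamma_u$ fixing $\varepsilon$ therefore
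permutes the triangles with middle $\varepsilon$. The general case follows by composing on
both sides with elements of $K$, which is vertex-transitive and preserves middles.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

\begin{lemma}\label{lm:common}
An automorphism of $\Gamma_u$ which fixes two adjacent vertices fixes each of their common
neighbors.
\end{lemma}
\begin{proof}
Since $G$ is edge-transitive, we may take the two vertices to be $\varepsilon$ and $x_1$. By
Lemma \ref{lm:triangles}, they lie in exactly three triangles,
\[
\{y_{1/\theta},\varepsilon,x_1\},\qquad \{\varepsilon,x_1,x_\eta\},\qquad
\{\varepsilon,x_{1/\eta},x_1\},
\]
whose middles are $\varepsilon$, $x_1$ and $x_{1/\eta}$, respectively. By Proposition
\ref{pr:middle}, the automorphism preserves the first two triangles, and hence also the
third.
\end{proof}

\begin{proposition}\label{pr:rigid}
An automorphism $\alpha$ of $\Gamma_u$ which fixes two adjacent vertices is the identity.
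\end{proposition}
\begin{proof}
Again we may assume that $\alpha$ fixes $\varepsilon$ and $x_1$. Let
$M=\langle\eta,\beta\rangle\le\bbF_q^*$ and $T=\{x_a,y_a\mid a\in M\}$. By (U0), the powers
of $\eta$ span $\bbF_q$, so $T$ generates $K$ by Lemma \ref{lm:generate}. Moreover, $T$
induces a connected subgraph of $\Lambda$. Indeed, $\theta=\eta\beta\in M$, the vertex $x_a$
is adjacent to $x_{\eta a}$ and is joined to $x_{\beta a}$ by the path
$x_a,\,y_{a/\theta},\,y_{\beta a/\theta},\,x_{\beta a}$, and $y_a$ is adjacent to
$x_{\theta a}$.

If $z,z'\in T$ are adjacent and $g\in K$, then $z'g$ is a common neighbor of $g$ and $zg$. So
Lemma \ref{lm:common} and the connectedness of $T$ give the following:
\begin{equation}\label{eq:spread}
\text{if $\alpha$ fixes $g$ and one vertex of $Tg$, then it fixes every vertex of $Tg$.}
\end{equation}
Call $g$ \emph{good} if $\alpha$ fixes $\{g\}\cup Tg$ point-wise. By \eqref{eq:spread},
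$\varepsilon$ is good. If $g$ is good and $z\in T$, then $\alpha$ fixes both $zg$ and
$g=z^{-1}(zg)\in Tzg$, so $zg$ is good by \eqref{eq:spread}. As $T$ generates $K$, all
vertices are good.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}

Let $A=\Aut(\Gamma_u)$. By Proposition \ref{pr:rigid}, the stabilizer $A_\varepsilon$ acts
semiregularly on $S$. Since $|S|=2|H|$, we have $|A:G|=|A_\varepsilon:H|\le2$.

Suppose that $|A:G|=2$, and take $\tau\in A_\varepsilon\setminus H$. Then $G$ is normal in
$A$, and so is its unique Sylow $2$-subgroup $K$. A permutation of $K$ which fixes
$\varepsilon$ and normalizes the right regular representation is a group automorphism. Thus
$\tau\in\Aut(K)$, and $\tau$ induces an additive permutation $\phi$ of $K/Z\cong\bbF_q$.
Since $A_\varepsilon$ is semiregular on $S$ and $H$ is transitive on $\Omega_u$, the
automorphism $\tau$ maps no element of $\Omega_u$ into $\Omega_u$. Therefore
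$\tau(x_a)=x_{\phi(a)}^{-1}$ for all $a\in\bbF_q^*$.

Applying $\tau$ to \eqref{eq:relation} and inverting, we obtain
$x_{\phi(b)}\,x_{\phi(\theta b)}=x_{\phi(\eta b)}$. By Lemma \ref{lm:product}(i),
\[
\phi(\theta b)=\theta^{-1}\phi(b)\qquad\text{for all } b\in\bbF_q^*.
\]
Let $m$ be the minimal polynomial of $\theta$ over $\bbF_2$. As $\phi$ is additive,
$0=\phi(m(\theta))=m(\theta^{-1})\phi(1)$, and $\phi(1)\neq0$. Hence $\theta^{-1}$ is a
conjugate of $\theta$, say $\theta^{-1}=\theta^{2^i}$. Iterating this $f$ times, with $f$
odd, gives
\[
\theta=\theta^{2^{if}}=\theta^{(-1)^f}=\theta^{-1}.
\]
So $\theta=1$, a contradiction. We conclude that $A=G$. \qed

\begin{remark}
Condition (U0) cannot be weakened. If $u$ lies in a proper subfield, some non-trivial
automorphism of $\bbF_q$ fixes $u$. Applied to the matrix entries, it gives a non-trivial
automorphism of $\Gamma_u$ fixing $\varepsilon$ and $x_1$. Thus, for $u$ satisfying (U2), we
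have $\Aut(\Gamma_u)=G$ if and only if $\bbF_2(u)=\bbF_q$.
\end{remark}

\end{document}
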